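\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]

\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RM}{R_{\mathrm{MAN}}}
\newcommand{\RQ}{R^{\mathrm{req}}}

\begin{document}

\title{Caching Schemes that Beat Memory Sharing between the Maddah-Ali--Niesen Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with coded caching for $K$ users, $N\ge K$ files and caches of $M$ files. The Maddah-Ali--Niesen (MAN) scheme is defined at the corner points where $t=KM/N$ is an integer, and memory sharing is used between them. For $M>N/K$ we know of no earlier scheme with a lower worst-case rate. A nonlinear scheme with a strictly lower rate is constructed here. It works for every $N\ge K$ and every $M$ with $N/K<M\le K/1500$ that is not a corner point.

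More precisely, the segment between the corner points $t$ and $t+1$ is improved for all $N$ up to order $K^2/t$. The broadcasts depend only on the requested files, and it is shown that this order is the best possible for such schemes. Their exact threshold is found in two cases. It is $N=K(K+1)/6$ for $t=1$, and it is $N=K(K+1)/(t+2)$ for every $t$ when the users request distinct files.
\end{abstract}

\section{Introduction}
\subsection{Coded Caching}
In a caching system \cite{man} a server holds a library $W=(W_1,\dots,W_N)$ of independent uniform files of $F$ bits each. User $k\in[K]=\{1,\dots,K\}$ stores a function $Z_k$ of the library, of size $MF$ bits. Then a demand $d=(d_1,\dots,d_K)$ is announced and the server broadcasts $RF$ bits. From the broadcast and $Z_k$, user $k$ must recover $W_{d_k}$, with an error probability that tends to zero as $F\to\infty$. We assume throughout that $N\ge K$, and we denote by $R^*(M)$ the infimum of the rates $R$ that suffice for all demands.

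The scheme of Maddah-Ali and Niesen achieves the \emph{corner points}
\begin{equation}\label{corners}
(M,R)=\left(\frac{tN}{K},\frac{K-t}{t+1}\right),\qquad t=0,\dots,K.
\end{equation}
Memory sharing gives the piecewise linear curve $\RM(M)$ through these points. We call the open interval $tN/K<M<(t+1)N/K$ the \emph{$t$th segment}. On it the curve has slope $-s_t$, where
\begin{equation}\label{slope}
s_t=\frac{K(K+1)}{N(t+1)(t+2)}.
\end{equation}

We call a scheme \emph{request-only} if each broadcast is a function of the requested files. The caches may still be arbitrary functions of the library. We write $\RQ_\D(M)$ for the best rate of such schemes on a set $\D$ of demands. We omit $\D$ when it contains all demands, and we write $\RQ_{\mathrm{dist}}$ when it consists of the demands with $K$ distinct entries. These functions are convex, and
$$
R^*(M)\le\RQ(M)\le\RM(M).
$$

\subsection{Related Work}
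The curve $\RM$ is optimal if the caches store uncoded bits \cite{wtp}, \cite{ymaexact}. For arbitrary caches Yu, Maddah-Ali and Avestimehr \cite{ymatwo} proved that it is within a factor $2.00884$ of $R^*$, and that it equals $R^*$ in several regimes. Two of these are $M\le N/K$ with $N\ge K(K+1)/2$, and $M\ge\lceil (K-1)/2\rceil$ with $N=K$.

Coded caches are known to help when $N\le K$, see \emph{e.g.} \cite{cfl}, \cite{tianchen}, and \cite{gomez}. For $N=K$ these improvements concern the range $M<1$. Kumar, Rai and Jacob \cite{kumar} improve the segment $t=K-2$ for $N=K$ when every file is requested. Already for $N=K=3$, however, their point cannot be achieved for all demands \cite{shao}. As far as we know, it has remained open whether $R^*(M)=\RM(M)$ whenever $N\ge K$ and $M\ge N/K$.

The nonlinear step of our construction rests on the sphere argument of Behrend \cite{behrend}, in a form close to the one used by Alon, Moitra and Sudakov \cite{ams} for dense Ruzsa--Szemer\'edi graphs. Such graphs were used in \cite{std} to reduce the file size of schemes with uncoded caches, and in \cite{rsentropy} to study the entropy region. Here the argument is used to reduce the rate.

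\subsection{Organization and Contributions}
We answer the above question in the negative. Section \ref{construction} contains the construction. Each user keeps its MAN cache and stores in addition one position at which the library satisfies a rare system of linear equations. Section \ref{bounds} computes the rate and shows that the $t$th segment is improved if $N<K(K+1)/((t+1)(t+2))$. Section \ref{distinct} raises this bound to $K(K+1)/(t+2)$ for distinct demands, and Section \ref{large} obtains the order $K^2/t$ for all demands.

In Section \ref{lower} we prove a lower bound for request-only schemes. It matches the construction exactly for distinct demands and for $t=1$, and up to a constant factor in the threshold for $N$ in all other cases.

Our improvements are strict but very small, and they need very large files. We do not improve the corner points themselves, and our lower bound does not cover broadcasts that depend on unrequested files.

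\section{Main Construction}\label{construction}
Fix $1\le t\le K-2$ and write $n=t+1$. The letter $T$ always denotes a set of $t$ users and the letter $S$ a set of $n$ users. We write $S-l$ and $S+k$ for $S\setminus\{l\}$ and $S\cup\{k\}$. Logarithms are binary and $q$ is a large power of two.

Given a demand, the first user who requests a file is the \emph{leader} of that file. The users who are not leaders are \emph{followers}. If there are $f$ followers, then by \cite{ymaexact} the MAN caches at the corner point $t$ admit a request-only delivery of rate
\begin{equation}\label{ymarate}
\frac{K-t}{t+1}-\binom{f}{t+1}\Big/\binom{K}{t}.
\end{equation}
So only the demands with at most $t$ followers need a new delivery.

\subsection{Seeds and Covers}
The input of the construction is the following linear structure.

\begin{definition}
A \emph{seed} of dimension $\delta$ and width $P_0$ consists, for each user $k$, of a $\delta$-dimensional vector space $U_k$ over $\F_q$ and linear maps
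$$
A^k_{m,T}:U_k\to\F_q^{P_0},\qquad m\in[N],\quad k\notin T,
$$
whose kernels intersect in $\{0\}$.
\end{definition}

The coordinates of these maps are linear functionals on $U_k$.

\begin{definition}
An \emph{item} is a set $\Gamma$ of users, with $|\Gamma|=1$ or $|\Gamma|\ge n+1$, together with a linear functional $y_k$ on $U_k$ for each $k\in\Gamma$. It is \emph{private} if $|\Gamma|=1$ and \emph{shared} otherwise. Given a list of items, let $\Y_k$ be the span of all the functionals of user $k$ in the list. The list is a \emph{cover} for the demand $d$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] For every item, every $k\in\Gamma$ and every $S\subseteq\Gamma-k$, the functional $y_k$ is a linear combination of the coordinates of the maps $A^k_{d_l,S-l}$, $l\in S$.
\item[(C2)] If $k\notin T$, then the coordinates of $A^k_{d_k,T}$ lie in $\Y_k$.
\item[(C3)] If $k\notin S$, then there are invertible $P_0\times P_0$ matrices $G_l$, $l\in S$, such that the coordinates of $\sum_{l\in S}G_lA^k_{d_l,S-l}$ lie in $\Y_k$.
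\end{enumerate}
\end{definition}

For the rest of this section we fix a seed and an upper bound $J\ge1$ for the number of items in a cover. We put $P=P_0+J$.

\subsection{Placement}
Let $L$ be a large integer. There are $KL$ \emph{positions}, divided into $K$ \emph{blocks} of $L$ positions, one block for each user. The file $W_m$ consists of vectors $W_{m,T}(i)\in\F_q^P$, one for each $T$ and each position $i$. Hence
$$
F=\binom Kt PKL\log q.
$$

As in the MAN scheme, user $k$ stores every $W_{m,T}(i)$ with $k\in T$. It also stores the first position $I_k$ of block $k$ for which there is a vector $u_k\in U_k$ with
\begin{equation}\label{flag}
W_{m,T}(I_k)=\left(A^k_{m,T}u_k,\;0\right)\qquad\text{for all $m$ and all $T\not\ni k$}.
\end{equation}
If there is no such position, then $I_k=0$. The vector $u_k$ is unique, and it is \emph{not} stored.

The positions satisfy (\ref{flag}) independently, each with probability $q^{-\mu}$, where
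$$
\mu=NP\binom{K-1}{t}-\delta>0.
$$
Thus $I_k$ is distributed as a function of a geometric random variable, whose entropy is at most $\mu\log q+\log e$. It follows that
\begin{equation}\label{memory}
H(Z_k)<\frac{tN}{K}F+\mu\log q+2,\qquad \Pr(I_k=0)=(1-q^{-\mu})^L.
\end{equation}

\subsection{Messages}
Fix a demand $d$ with at most $t$ followers and a cover for it with at most $J$ items. Number the items by $\gamma=1,2,\dots$ and write them as $(\Gamma_\gamma,(y_k^\gamma))$.

For each $S$ and each position $i$ in block $k$ we form the message
$$
X_S(i)=\sum_{l\in S}\widehat G_l\,W_{d_l,S-l}(i)\in\F_q^P,
$$
where the invertible matrices $\widehat G_l$ depend on $k$ and $S$. If $k\in S$, they are identity matrices. If $k\notin S$, then
$$
\widehat G_l=\begin{pmatrix}G_l&0\\ H_l&\mathrm{Id}_J\end{pmatrix}
$$
with $G_l$ from (C3). Using (C1), we choose the matrices $H_l$ so that coordinate $\gamma$ of $\sum_lH_lA^k_{d_l,S-l}$ is $y_k^\gamma$ whenever $S+k\subseteq\Gamma_\gamma$. Their other rows are zero. A user who knows all $X_S(i)$ with $S$ containing that user recovers its file by cancelling the cached terms.

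For a shared item $\gamma$, a user $k\in\Gamma_\gamma$ and a position $i$ in block $k$, we call the family of symbols
$$
X_S(i)[P_0+\gamma],\qquad S\subseteq\Gamma_\gamma-k,
$$
a \emph{group}. Here $[c]$ denotes the $c$th coordinate. Different groups are disjoint.

\begin{lemma}\label{messages}
The array $X$ of all messages is uniformly distributed. If $I_k\ne0$, then the following hold.
\begin{enumerate}
\item[(a)] In the group of $\gamma$ at position $I_k$, every symbol equals $y_k^\gamma(u_k)$.
\item[(b)] The cache $Z_k$ and the values $y(u_k)$, $y\in\Y_k$, determine $X_S(I_k)$ for all $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $S$ contains a leader, since $|S|>t$. Choose one, say $l$, and assign to $X_S(i)$ the vector $W_{d_l,S-l}(i)$. Different messages get different vectors. The assigned vector occurs in $X_S(i)$ with an invertible coefficient. Otherwise it occurs only in messages $X_{S-l+l'}(i)$ with $l'$ a follower, and these sets contain fewer leaders than $S$. So we can give the messages arbitrary values, in order of decreasing number of leaders. The linear map $W\mapsto X$ is therefore onto, and $X$ is uniform.

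Claim (a) follows from (\ref{flag}) and the choice of $H_l$. For $k\notin S$, claim (b) follows from (C3) and the choice of $H_l$. For $k\in S$, the term $l=k$ is given by (C2) and the other terms are cached.
\end{proof}

\subsection{Describing the Messages}
Sending $X$ would give exactly the MAN rate. We will instead describe $X$ only up to some unknown keys, and user $k$ will find the keys it needs by looking at position $I_k$. The next lemma does this for the groups.

\begin{lemma}\label{template}
Let $\Gamma$ be a set of $g\ge n+1$ users, let $\epsilon>0$, and let $q$ be large enough. There are a finite set $\Omega$ with
$$
\log|\Omega|\ge\left(\binom{g}{n+1}-1-\epsilon\right)\log q
$$
and maps $\omega\mapsto\omega_S$ on $\Omega$, for $S\subseteq\Gamma$, which together determine $\omega$ and have the following property. For every $k\in\Gamma$ there are a finite random variable $\tau$, called a template, and $\F_q$-valued functions $f_S(\tau,\omega_S)$, $S\subseteq\Gamma-k$, such that
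\begin{enumerate}
\item[(a)] for each fixed $\omega$ the symbols $f_S(\tau,\omega_S)$ are independent and uniform;
\item[(b)] whenever these symbols are all equal, their common value and all $\omega_S$ with $k\in S$ can be computed from $\tau$ alone.
\end{enumerate}
\end{lemma}

We prove this lemma in the Appendix.

The \emph{keys} are the following independent uniform random variables.
\begin{itemize}
\item For each shared item $\gamma$ there is a key $\omega^\gamma$ in the set $\Omega$ that Lemma \ref{template} gives for $\Gamma_\gamma$.
\item For each set $Q$ of $n$ or $n+1$ users and each $c\in[P]$ there is a key $h_{Q,c}\in\F_q$, except when $|Q|=n+1$, $c=P_0+\gamma$ and $Q\subseteq\Gamma_\gamma$.
\end{itemize}
Let $\kappa$ be the collection of all keys and let $J_{\mathrm{sh}}$ be the number of shared items. A shared item replaces $\binom{|\Gamma_\gamma|}{n+1}$ scalar keys by $\omega^\gamma$, so
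\begin{equation}\label{keys}
H(\kappa)\ge\left(P\binom{K+1}{n+1}-(1+\epsilon)J_{\mathrm{sh}}\right)\log q.
\end{equation}

The \emph{description} $Y$ consists of one template for each group, and one uniform symbol $Y_S(i)[c]$ for each symbol $X_S(i)[c]$ outside the groups. These are independent of each other and of $\kappa$. From $(Y,\kappa)$ we define an array $X'$. For a position $i$ in block $k$ we put
\begin{equation}\label{synth}
X'_S(i)[c]=
\begin{cases}
f_S(\tau,\omega^\gamma_S)&\text{in a group of the item $\gamma$ with template $\tau$},\\
Y_S(i)[c]+h_{S+k,c}&\text{outside the groups}.
\end{cases}
\end{equation}
The key $h_{S+k,c}$ exists exactly when the symbol is outside the groups.

By Lemma \ref{template}(a) the array $X'$ is uniform, and so is $X$. We may therefore draw $(Y,\kappa)$, given $W$, from its conditional law given $X'=X$. From now on $X'=X$, and $(Y,\kappa)$ is conditionally independent of $W$ given $X$.

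\begin{lemma}\label{decoding}
Suppose that $I_k\ne0$. From $Y$, $Z_k$ and the values $y_k^\gamma(u_k)$ of its private items, user $k$ can compute $W_{d_k}$, all $\omega_S^\gamma$ with $k\in S$, and all $h_{Q,c}$ with $k\in Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{messages}(a), each group at position $I_k$ is constant. By Lemma \ref{template}(b), its template gives $y_k^\gamma(u_k)$ and all $\omega^\gamma_S$ with $k\in S$. Together with the private values, the user now knows $y(u_k)$ for all $y\in\Y_k$. By Lemma \ref{messages}(b) it knows every $X_S(I_k)$, and then (\ref{synth}) gives all $h_{Q,c}$ with $k\in Q$. These are the only keys that occur in (\ref{synth}) for a set $S\ni k$, in any block. So the user obtains all of its messages and hence its file.
\end{proof}

\section{Bounds from the Construction}\label{bounds}
We first turn the description $Y$ into a broadcast. This is standard Wyner--Ziv coding.

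\begin{lemma}\label{wz}
Fix $F$ and functions $Z_k$ of $W$. For each $d\in\D$ let $Y_d$ be a finite random variable that is conditionally independent of $W$ given the requested files. If $MF>H(Z_k)$ for all $k$, then
$$
F\cdot\RQ_\D(M)\le\max_{d\in\D}\left(I(W;Y_d)+\sum_{k=1}^KH(W_{d_k}\mid Y_d,Z_k)\right).
$$
\end{lemma}
\begin{proof}
We use the covering lemma, the conditional typicality lemma and random binning \cite[Ch.~2, 3, 10]{elgamal}. Take many independent copies of the library, and let user $k$ store its sequence of values $Z_k$ in compressed form. For the demand $d$, draw a codebook of $Y_d$-sequences at a rate slightly above $I(W;Y_d)$. With probability tending to one, some codeword is jointly typical with the requested files, and the server sends its index. The unrequested files are independent of this choice. Hence the codeword is also jointly typical with the whole library, with probability tending to one. For each $k$ the server then sends a random hash of the file of user $k$, at a rate slightly above $H(W_{d_k}\mid Y_d,Z_k)$. With probability tending to one, this singles out the file among the sequences that are jointly typical with the codeword and the cache. There are finitely many demands, so the codebooks and hashes can be fixed. The broadcast depends only on the requested files.
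\end{proof}

\begin{thm}\label{main}
Let $\delta$, $P_0$ and $J$ be positive integers. Suppose that for all large $q$ there is a seed of dimension $\delta$ and width $P_0$ for which every $d\in\D$ with at most $t$ followers has a cover with at most $J$ items. If
$$
N<\frac{\delta}{J}\cdot\frac{K(K+1)}{(t+1)(t+2)},
$$
then $\RQ_\D(M)<\RM(M)$ on the whole $t$th segment.
\end{thm}
\begin{proof}
The assumption says that $s_t\delta>J$. Choose $\epsilon>0$ with $s_t\delta>(1+\epsilon)J$ and put
$$
\Delta=P\binom{K+1}{n+1}-(1+\epsilon)J.
$$
Since $\binom{K+1}{n+1}=s_tN\binom{K-1}{t}$, we have $\Delta-s_t\mu=s_t\delta-(1+\epsilon)J>0$. Fix $q$ so large that Lemma \ref{template} applies to all $g$ with $n+1\le g\le K$ and that
\begin{equation}\label{margin}
\Delta\log q-1>s_t(\mu\log q+2).
\end{equation}
Now let $L\to\infty$. The file size $F$ grows linearly in $L$, while $\Pr(I_k=0)$ decays exponentially.

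Let $d\in\D$ have at most $t$ followers. The array $X$ is a function of $(Y,\kappa)$, and $Y$ is independent of $\kappa$. Hence
$$
I(W;Y)=I(X;Y)=H(X)-H(\kappa)+H(\kappa\mid X,Y).
$$
Here $H(X)=F(K-t)/(t+1)$. By conditional independence the last term equals $H(\kappa\mid W,Y)$. If all $I_k$ are nonzero, then $(W,Y)$ determines every key by Lemma \ref{decoding}. The range of $\kappa$ does not depend on $L$, so this term is $o(1)$. If user $k$ has $J_k$ private items, the same lemma gives
$$
H(W_{d_k}\mid Y,Z_k)\le J_k\log q+F\Pr(I_k=0)=J_k\log q+o(1).
$$
We have $J_{\mathrm{sh}}+\sum_kJ_k\le J$. Using (\ref{keys}) we get, for large $L$,
\begin{equation}\label{rate}
I(W;Y)+\sum_kH(W_{d_k}\mid Y,Z_k)\le\frac{K-t}{t+1}F-(\Delta\log q-1).
\end{equation}
If $d$ has more than $t$ followers, we let $Y$ be the broadcast of rate (\ref{ymarate}). It saves at least $F/\binom Kt$ bits, so (\ref{rate}) again holds for large $L$.

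Put $M_0=tN/K+(\mu\log q+2)/F$. For large $L$ this lies in the $t$th segment. By (\ref{memory}), (\ref{margin}), (\ref{rate}) and Lemma \ref{wz} we have $\RQ_\D(M_0)<\RM(M_0)$. Memory sharing with the two neighbouring corner points extends the strict inequality to the whole segment.
\end{proof}

The simplest seed already gives an improvement.

\begin{thm}\label{constant}
If $N<\frac{K(K+1)}{(t+1)(t+2)}$, then $R^*(M)\le\RQ(M)<\RM(M)$ on the $t$th segment.
\end{thm}
\begin{proof}
Let $P_0=1$ and $U_k=\F_q$, and let every $A^k_{m,T}$ be the identity. Take one item, with $\Gamma=[K]$ and every $y_k$ the identity. Conditions (C1)--(C3) hold for every demand, since $\Y_k$ contains all functionals on $U_k$. Apply Theorem \ref{main} with $\delta=J=1$.
\end{proof}

\begin{exam}
Let $N=K=6$ and $t=1$, so that $s_1=7/6$ and $P=2$. At each position, $60$ symbols of the library are missing from the MAN cache of user $k$. The user stores a position at which $30$ specified ones among them are equal and the other $30$ are zero. For large $q$ this costs about $59$ symbols of memory and saves about $2\binom73-1=69$ symbols of the broadcast. Since $69/59>7/6$, we have $R^*(M)<\RM(M)$ for all $1<M<2$.
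\end{exam}

\section{Example: Case of Distinct Demands}\label{distinct}
The previous seed makes no use of the matrices $G_l$. We now use them to increase $\delta$ while keeping a single item. Fix distinct points $x_1,\dots,x_N\in\F_q$.

\begin{thm}\label{distinctthm}
If $N<\frac{K(K+1)}{t+2}$, then $\RQ_{\mathrm{dist}}(M)<\RM(M)$ on the $t$th segment.
\end{thm}
\begin{proof}
Let $U_k$ be the space of polynomials $p$ of degree less than $n$, and let $A^k_{m,T}p=p(x_m)$. This is a seed because $N\ge n$. Take one item, with $\Gamma=[K]$ and $y_k(p)=p(x_{d_k})$. Then (C2) holds. If $k\notin S$, Lagrange interpolation gives
$$
p(x_{d_k})=\sum_{l\in S}G_l\,p(x_{d_l}),\qquad G_l=\prod_{j\in S-l}\frac{x_{d_k}-x_{d_j}}{x_{d_l}-x_{d_j}}\ne0.
$$
This proves (C1) and (C3). Apply Theorem \ref{main} with $\delta=t+1$ and $J=1$.
\end{proof}

For $N=K$ the condition holds for all $1\le t\le K-2$. So for distinct demands every one of these segments can be improved, and not only the segment $t=K-2$ treated in \cite{kumar}.

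The interpolation fails when several members of $S$ request the same file. The next section deals with this.

\section{The Case when $t$ Is Large and Requests May Repeat}\label{large}
A demand that needs a cover has at most $t$ followers. A typical subset of the users misses a fixed fraction of them, and inside such a subset interpolation works again with a somewhat smaller degree. We therefore run one copy of the polynomial seed on every subset of a fixed size, with the other users idle. Placing a small code on all subsets in this way is familiar from exact-repair storage codes \cite{ernvall}, \cite{layered}. The copies interfere through the sets $S$ that have one member outside a subset. We collect this interference into sums that have the form of MAN messages for linear demands, as in \cite{functions}.

\begin{thm}\label{general}
Let $1\le\ell\le n-1$ and $n+1\le w\le K-1$. Let $\beta$ be the probability that a uniformly random set of $w+1$ users contains at least $n-\ell$ out of $t$ given users. If
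\begin{equation}\label{generalbound}
N<\frac{\ell\,w(w+1)}{n(n+1)(1+2n\ell\beta)},
\end{equation}
then $\RQ(M)<\RM(M)$ on the $t$th segment.
\end{thm}
\begin{proof}
In this proof $\Theta$ denotes a set of $w$ users and $\Lambda$ a set of $w+1$ users.

\emph{The seed.} An element of $U_k$ is a family $p=(p_\Theta)_{\Theta\ni k}$ of polynomials of degree less than $\ell$. Put
$$
A^k_{m,T}\,p=\left(p_\Theta(x_m)\right)_{\Theta\supseteq T+k}.
$$
Each $p_\Theta$ is evaluated at all $N\ge\ell$ points, so this is a seed. It has $\delta=\ell\binom{K-1}{w-1}$ and $P_0=\binom{K-n}{w-n}$.

\emph{The items.} Fix a demand with at most $t$ followers. Call a set of users \emph{good} if it contains fewer than $n-\ell$ followers, and \emph{bad} otherwise. The members of any $S$ inside a good set request at least $\ell+1$ distinct files.

To \emph{split} an item means the following. If its set contains at least $n+1$ leaders, we restrict the item to these leaders and give each of its followers a private item. Otherwise we give each of its members a private item. Every member keeps its functional, and at most $2n$ items result.

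The list is formed as follows.
\begin{itemize}
\item For each good $\Theta$ take the item on $\Theta$ with $y_k(p)=p_\Theta(x_{d_k})$.
\item For each bad $\Theta$ take $\ell$ items on $\Theta$, whose functionals are the $\ell$ coefficients of $p_\Theta$, and split them.
\item For each $\Lambda$ take the item on $\Lambda$ with
$$
y_k^\Lambda(p)=\sum_{l\in\Lambda-k}p_{\Lambda-l}(x_{d_l}),
$$
and split it if $\Lambda$ is bad.
\end{itemize}
At most a fraction $\beta$ of the sets of either size is bad. So the number of items is at most
$$
J=\left\lfloor\binom{K+1}{w+1}(1+2n\ell\beta)\right\rfloor.
$$

\emph{The cover conditions.} Condition (C2) follows from the first two kinds of items. For the other conditions fix $k\notin S$. For $l\in S$ the map $A^k_{d_l,S-l}$ has two types of coordinates:
$$
p_\Theta(x_{d_l})\ \text{ for }\Theta\supseteq S+k,\qquad\text{and}\qquad p_{\Lambda-l}(x_{d_l})\ \text{ for }\Lambda\supseteq S+k.
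$$
If $S$ requests at least $\ell$ distinct files, then the coordinates of the first type span all functionals of $p_\Theta$, for each $\Theta\supseteq S+k$.

Suppose that $S+k$ lies in the set of a shared item. Then $S$ lies in a good set or consists of leaders, so it requests at least $\ell$ distinct files. This gives (C1) for the items that come from a set $\Theta$. In $y_k^\Lambda$, the terms with $l\in S$ are coordinates of the second type. The terms with $l\notin S$ are functionals of $p_{\Lambda-l}$ with $\Lambda-l\supseteq S+k$. So (C1) holds for these items too.

For (C3) we index the $P_0$ coordinates of the required sum by the sets $\Theta$ and $\Lambda$ that contain $S+k$. Coordinate $\Theta$ is
$$
\sum_{l\in S}a_l\,p_\Theta(x_{d_l})\qquad\text{with all }a_l\ne0.
$$
If $\Theta$ is bad, this lies in $\Y_k$ for any choice of the $a_l$. If $\Theta$ is good, the $n$ evaluations involve at least $\ell+1$ distinct points, so each is a combination of the others. Their space of linear dependencies then lies in no coordinate hyperplane. For $q>n$ it contains a vector without zero entries, and this choice makes the coordinate vanish.

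Coordinate $\Lambda$ is
$$
\sum_{l\in S}p_{\Lambda-l}(x_{d_l})+\sum_{\substack{l\in\Lambda\setminus(S+k)\\ \Lambda-l\text{ good}}}p_{\Lambda-l}(x_{d_l}).
$$
Each term of the second sum is expressed through coordinates of the first type, which is possible because $S$ lies in the good set $\Lambda-l$. The result differs from $y_k^\Lambda$ only by functionals of polynomials $p_\Theta$ with $\Theta$ bad. Hence it lies in $\Y_k$. The matrices $G_l$ defined in this way are triangular with nonzero diagonal, and (C3) follows.

Finally, $\binom{K+1}{w+1}=\frac{K(K+1)}{w(w+1)}\binom{K-1}{w-1}$. So (\ref{generalbound}) implies the condition of Theorem \ref{main}.
\end{proof}

Next we choose $\ell$ and $w$.

\begin{thm}\label{order}
We have $R^*(M)\le\RQ(M)<\RM(M)$ on the $t$th segment in each of the following cases.
\begin{enumerate}
\item[(a)] $t\ge1$ and $K\le N\le\frac{K^2}{500(t+2)}$.
\item[(b)] $\epsilon>0$, $t\ge t_0(\epsilon)$ and $K\le N\le\left(\frac4{27}-\epsilon\right)\frac{K^2}{t+2}$.
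\end{enumerate}
\end{thm}
\begin{proof}
(a) Here $K\ge500(n+1)\ge1500$. Take $\ell=\lfloor n/2\rfloor\ge n/3$ and $w+1=\lfloor K/8\rfloor$. Then $w\ge0.123K\ge n+1$. By the union bound,
$$
\beta\le\binom{n-1}{\lceil n/2\rceil}8^{-\lceil n/2\rceil}\le\frac14\,2^{-n/2}.
$$
Since $n^22^{-n/2}\le5$, we have $1+2n\ell\beta\le9/4$. The right side of (\ref{generalbound}) is therefore at least
$$
\frac{4\,(0.123K)^2}{27(n+1)}>\frac{K^2}{500(n+1)}.
$$

(b) Here $K\ge27(n+1)/4$. Take $\ell=\lfloor(1/3-\epsilon)n\rfloor$ and $w+1=\lfloor2K/3\rfloor$. These are admissible for large $t$. Since $n-\ell\ge(2/3+\epsilon)t$, Hoeffding's inequality for sampling without replacement \cite{hoeffding} gives $\beta\le\exp(-2\epsilon^2t)$. As $t\to\infty$, the right side of (\ref{generalbound}) is thus
$$
\left(\frac4{27}-\frac{4\epsilon}{9}-o(1)\right)\frac{K^2}{n+1},
$$
uniformly in $K$. For large $t$ this exceeds $N$.
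\end{proof}

In terms of the cache size we obtain the following.

\begin{corollary}\label{cachesize}
Suppose that $M>N/K$ and that $KM/N$ is not an integer.
\begin{enumerate}
\item[(a)] If $N\ge K$ and $M\le K/1500$, then $R^*(M)<\RM(M)$.
\item[(b)] If $\epsilon>0$, $N=K\ge K_0(\epsilon)$ and $M\le(4/27-\epsilon)K$, then $R^*(M)<\RM(M)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $t=\lfloor KM/N\rfloor\ge1$. In case (a),
$$
N<\frac{KM}{t}\le\frac{K^2}{1500\,t}\le\frac{K^2}{500(t+2)},
$$
and Theorem \ref{order}(a) applies. In case (b), for large $K$ we use Theorem \ref{order}(b) with $\epsilon/2$ if $t\ge t_0(\epsilon/2)$, and Theorem \ref{constant} otherwise.
\end{proof}

By the result of \cite{ymatwo} quoted in the introduction, the constant $4/27$ in (b) cannot be replaced by any number above $1/2$, for any class of schemes.

\section{Comparison to a Lower Bound}\label{lower}
We now show that request-only schemes cannot improve a segment when $N$ is much larger than in our theorems. The proof adapts the argument behind \cite[Theorem 4]{ymatwo}. For request-only schemes it can be confined to at most $K$ files of the library.

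\begin{thm}\label{converse}
On the $t$th segment we have
$$
\RQ_{\mathrm{dist}}(M)=\RM(M)\quad\text{if }N\ge\frac{K(K+1)}{t+2},
$$
and
$$
\RQ(M)=\RM(M)\quad\text{if }N\ge\frac{K(K+1)}{4t+2}.
$$
\end{thm}
\begin{proof}
We divide all entropies by $F$ and omit the $o(1)$ terms that come from Fano's inequality. Let $b_h$ be the average of $I(Z_1;W_h\mid W_1,\dots,W_{h-1})$ over all relabelings of the users and the files. Since the files are independent,
\begin{equation}\label{profile}
b_1\le b_2\le\dots\le b_N,\qquad b_1+\dots+b_N\le M.
\end{equation}

Let $V_1,\dots,V_K$ be a list of files. For the first claim they are all distinct, and we put $h'=h$. For the second claim $V_1=\dots=V_n$ while $V_n,\dots,V_K$ are distinct, and we put $h'=h-n+1$. Write $V_{[i]}=(V_1,\dots,V_i)$. In both cases, for $h>n$ the average of $I(Z_k;V_h\mid V_{[h-1]})$ is $b_{h'}$.

For $1\le j\le n$ let $X^j$ be the broadcast when each user $k$ requests $V_{k+j-1}$, with indices modulo $K$. For $n\le i\le K$ put $e(0,i)=0$ and
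$$
e(j,i)=H(X^1,\dots,X^j\mid Z_{i-j+1},V_{[i]}).
$$
Let $n\le i<K$ and $l=i-j+2$. User $l$ decodes $V_{i+1}$ from $X^j$, so
\begin{equation}\label{step}
\begin{split}
e(j-1,i)+H(X^j\mid X^1,\dots,X^{j-1},V_{[i]})&\ge H(X^1,\dots,X^j\mid Z_l,V_{[i]})\\
&\ge1-I(Z_l;V_{i+1}\mid V_{[i]})+e(j,i+1).
\end{split}
\end{equation}
The broadcasts are functions of $V_{[K]}$. Hence
\begin{equation}\label{local}
H(X^1,\dots,X^n\mid V_{[i]})\le e(n,i)+I(Z_{i-n+1};V_{[K]}\mid V_{[i]}).
\end{equation}
Let $E_i$ be the average of $\sum_{j=1}^ne(j,i)$ over all relabelings. Summing (\ref{step}) over $j$, using (\ref{local}) and averaging, we get
$$
E_i+\sum_{h=i+1}^Kb_{h'}\ge n\left(1-b_{(i+1)'}\right)+E_{i+1}.
$$
In each of $X^1,\dots,X^j$, user $n-j+1$ requests one of $V_1,\dots,V_n$. A broadcast has average entropy at most $R-(1-b_1)$ given the cache and the requested file of a user. Therefore $E_n\le\binom{n+1}2(R-1+b_1)$. Summing over $i=n,\dots,K-1$ and using $E_K\ge0$ gives
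\begin{equation}\label{weighted}
\binom{n+1}2R\ge\binom{n+1}2+n(K-n)-\binom{n+1}2b_1-\sum_{h=n+1}^Kh\,b_{h'}.
\end{equation}

Let $C(j)$ be the total weight with which $b_1,\dots,b_j$ are subtracted in (\ref{weighted}). The total weight of all $b_h$ is $C(N)=K(K+1)/2$. Suppose that $C(j)\ge jC(N)/N$ for all $j$. Then summation by parts and (\ref{profile}) show that the subtracted amount is at most $C(N)M/N$, whence
$$
R\ge\frac{2K-n+1}{n+1}-s_tM=\RM(M).
$$

The condition on $C(j)$ is clear once $C(j)=C(N)$. Before that, in the first case $C(j)=\binom{\max(j,n)+1}{2}\ge j(n+1)/2$. In the second case $C(j)=\binom{n+j}{2}\ge j(2n-1)$, because the difference is $(j-n)(j-n+1)/2\ge0$. So it suffices that $C(N)/N\le(n+1)/2$ or that $C(N)/N\le2n-1$, respectively. These are the stated assumptions.
\end{proof}

Together with Theorems \ref{constant}, \ref{distinctthm} and \ref{order}, this gives the following thresholds.

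\begin{corollary}\label{thresholds}
Let $N\ge K$, let $1\le t\le K-2$, and let $M$ lie in the $t$th segment.
\begin{enumerate}
\item[(a)] $\RQ_{\mathrm{dist}}(M)=\RM(M)$ if and only if $N\ge K(K+1)/(t+2)$.
\item[(b)] For $t=1$, $\RQ(M)=\RM(M)$ if and only if $N\ge K(K+1)/6$.
\item[(c)] For every $t$, the equality $\RQ(M)=\RM(M)$ fails if $N\le K^2/(500(t+2))$ and holds if $N\ge K(K+1)/(4t+2)$.
\end{enumerate}
\end{corollary}

In particular, for $K(K+1)/(4t+2)\le N<K(K+1)/(t+2)$ we have $\RQ_{\mathrm{dist}}(M)<\RQ(M)$. So for request-only schemes the gap between distinct and arbitrary demands, seen for $N=K=3$ in \cite{shao}, occurs in a wide range of parameters.

\section{Conclusions}
We have constructed caching schemes for $N\ge K$ whose worst-case rate is strictly below the MAN curve at cache sizes above $N/K$. Apart from the corner points, they cover every such cache size up to a constant times $K$ files, however large the library is. For request-only schemes, the library size at which a segment becomes optimal has been determined up to a constant factor. It has been determined exactly for $t=1$ and for distinct demands.

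Several questions remain. For large $t$ and arbitrary demands, the constant in the threshold of order $K^2/t$ lies between $4/27$ and $1/4$. We do not know whether Theorem \ref{converse} holds for broadcasts that use unrequested files, or whether a corner point can be improved when $N\ge K$. It would also be of interest to find schemes whose gain is large enough to matter in practice.

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{template}]
If $g=n+1$, then $\Gamma-k$ contains a single set $S$. We let $\Omega$ be a point, $\tau$ a uniform symbol, and $f_S=\tau$. Assume from now on that $g\ge n+2$, and put
$$
E=g-n-1,\qquad r=\binom{g-1}{n}\ge2,\qquad D=\binom{g}{n+1}-1.
$$

\emph{Step 1: linear algebra.} We use evaluations of symmetric polynomials, as in the key distribution scheme of \cite{blundo}. Let $\PP_e$ be the space of rational symmetric polynomials in $z_1,\dots,z_n$ of degree at most $e$ in each variable. It has dimension $\binom{n+e}{n}$, so $\PP_1\oplus\dots\oplus\PP_E$ has dimension $D$. Users are integers, so a symmetric polynomial can be evaluated at a set $S$. Let $L_S$ be the integer $E\times D$ matrix of the map
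$$
(\phi_1,\dots,\phi_E)\mapsto(\phi_1(S),\dots,\phi_E(S))
$$
in the basis of monomial symmetric polynomials.

Fix $k\in\Gamma$, and let $B$ be the matrix obtained by stacking the $L_S$ with $k\in S\subseteq\Gamma$. For a family $\A$ of sets $S\subseteq\Gamma-k$, let $L_\A$ be obtained by stacking the $L_S$ with $S\in\A$. We claim that $L_\A$ has rank $D$ when $\A$ contains all $r$ sets, and that always
\begin{equation}\label{rankbound}
\dim B(\ker L_\A)\le r-\max(|\A|,1).
\end{equation}

For $S\subseteq\Gamma-k$, the polynomial $\prod_{i=1}^n\prod_{l\in\Gamma\setminus(S+k)}(z_i-l)$ lies in $\PP_E$. It is nonzero at $S$ and zero at all other $n$-subsets of $\Gamma-k$. Since $\dim\PP_E=r$, evaluation at these $r$ sets is an isomorphism on $\PP_E$. It is therefore injective on each $\PP_e\subseteq\PP_E$, which proves the claim about the rank.

Let $\PP_e(\A)$ be the subspace of $\PP_e$ that vanishes on $\A$. Multiplication by $\prod_i(z_i-k)$ embeds $\PP_{e-1}(\A)$ in $\PP_e(\A)$, and the image vanishes at every set containing $k$. Hence
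$$
\dim B(\ker L_\A)\le\sum_{e=1}^E\left(\dim\PP_e(\A)-\dim\PP_{e-1}(\A)\right)=r-|\A|-\dim\PP_0(\A).
$$
The space $\PP_0(\A)$ has dimension $1$ if $\A$ is empty and $0$ otherwise. This proves (\ref{rankbound}).

\emph{Step 2: the set $\Omega$.} Let $v$ be a large integer and $m=v^D$. Let $\Omega$ be the set of $D\times m$ matrices whose columns list every vector of $[v]^D$ exactly once, and put $\omega_S=L_S\omega$. These objects do not depend on $k$, and by Step 1 the $\omega_S$ determine $\omega$. We have $|\Omega|=m!$, and the Gram matrix $\Sigma=\omega\omega^{\top}$ is the same for all $\omega\in\Omega$.

There is a constant $C$, independent of $v$ and $k$, such that each entry of $B\omega$ has at most $Cv$ possible values. Put $\lambda=(Cv)^m$, and choose the largest $v$ with $\lambda+r\le q$. As $q\to\infty$ we have $\log q=(1+o(1))\,m\log v$ and $\log m!=(1+o(1))\,Dm\log v$. So $\log|\Omega|\ge(D-\epsilon)\log q$ for large $q$.

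\emph{Step 3: the sphere argument.} For $\omega,\eta\in\Omega$, say that a set $S\subseteq\Gamma-k$ \emph{matches} if
$$
\omega_S\,(B\eta)^{\top}=L_S\Sigma B^{\top}.
$$
This condition depends on $\omega$ only through $\omega_S$. If $B\eta=B\omega$, then every $S$ matches.

Suppose conversely that all $S\in\A$ match. Let $y$ be a row vector in the row spaces of both $L_\A$ and $B$. Multiplying the matching equations on the left and on the right by suitable vectors gives
$$
(y\omega)(y\eta)^{\top}=y\Sigma y^{\top}=\|y\omega\|^2=\|y\eta\|^2,
$$
and hence $y\omega=y\eta$. So every column of $\eta-\omega$ lies in $\ker L_\A+\ker B$, and every column of $B\eta-B\omega$ lies in $B(\ker L_\A)$. In particular, all $r$ sets match if and only if $B\eta=B\omega$.

A point of an affine subspace of dimension $j$ is determined by a suitable set of $j$ of its coordinates. So by (\ref{rankbound}), for fixed $\omega$ at most $\lambda^{r-\max(|\A|,1)}$ values of $B\eta$ make all $S\in\A$ match.

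Now let $\eta$ be uniform on $\Omega$. Column permutations act transitively on $\Omega$. Hence $B\eta$ is uniform on its set of values, and we denote the size of this set by $\nu$. The case of empty $\A$ shows that $\nu\le\lambda^{r-1}$. Permuting the columns of $\omega$ and $\eta$ together preserves matching. So the probability $\pi(\A)$ that exactly the sets in $\A$ match does not depend on $\omega$. For nonempty $\A$ we have
\begin{equation}\label{pibound}
\pi(\A)\le\frac{\lambda^{r-|\A|}}{\nu},\qquad\text{with equality if }|\A|=r.
\end{equation}

\emph{Step 4: the template.} With probability $\nu q^{1-r}<1$ the template is \emph{special}. It then consists of a uniform $\eta\in\Omega$ and, independently, $r+1$ distinct symbols $c$ and $c_S$ ($S\subseteq\Gamma-k$) chosen uniformly from $\F_q$. We put
$$
f_S(\tau,\omega_S)=\begin{cases}c&\text{if $S$ matches},\\ c_S&\text{otherwise}.\end{cases}
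$$

For $a\in\F_q^r$, let $\rho(a)$ be the probability that the template is special and $(f_S)_S=a$. By Step 3, $\rho(a)$ does not depend on $\omega$. We claim that $\rho(a)\le q^{-r}$. Write $(q)_j=q(q-1)\cdots(q-j+1)$, and note that $(q)_j\ge q\lambda^{j-1}$ for $1\le j\le r$. Only two kinds of tuples have $\rho(a)>0$.
\begin{itemize}
\item The entries indexed by some $\A$ with $|\A|\ge2$ are equal, and there are no other equalities. Then by (\ref{pibound}),
$$
\rho(a)=\frac{\nu q^{1-r}\,\pi(\A)}{(q)_{r-|\A|+1}}\le q^{-r}.
$$
Equality holds when $a$ is constant.
\item All entries are distinct. Then $\rho(a)\le\nu q^{1-r}/(q)_r\le q^{-r}$.
\end{itemize}

With the remaining probability the template is \emph{ordinary}. It then consists of a tuple $a\in\F_q^r$, and $f_S=a_S$ for every $\omega$. We give the ordinary template $a$ the probability $q^{-r}-\rho(a)$. These numbers are nonnegative and sum to $1-\nu q^{1-r}$.

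For every $\omega$, each tuple now has probability exactly $q^{-r}$, which is (a). Constant tuples never come from ordinary templates. So if all $f_S$ are equal, then the template is special and, since $r\ge2$, all sets match. The common value is then $c$, and $B\omega=B\eta$ gives every $\omega_S$ with $k\in S$. This is (b).
\end{proof}

\end{document}
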